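\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{conj}{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BEC}{\mathrm{BEC}}
\newcommand{\BSC}{\mathrm{BSC}}
\newcommand{\vn}{\circledast}
\newcommand{\cn}{\boxplus}

\title{Channel Mixtures and the Failure of Belief Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Sanaei, Ramezani and Ardakani conjectured in 2008 that a low-density parity-check ensemble that converges under belief propagation on two channels of equal capacity also converges on every mixture of them. We disprove the conjecture. First, we construct ensembles that converge on the erasure channel and on the binary symmetric channel of the same capacity, but fail on mixtures of the two. Second, we show that an ensemble can converge on every extreme point of the set of channels of a given capacity and still fail on a channel in that set. Third, we give counterexamples of positive rate at every capacity.
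\end{abstract}

\section{Introduction}

A code is often designed before its channel is known. The designer may know the capacity of the channel without knowing whether the noise will consist of erasures, of bit flips, or of both. For low-density parity-check (LDPC) codes under belief propagation, density evolution decides whether an ensemble works on one given channel. The symmetric channels of a given capacity, however, form an infinite-dimensional convex set.

\citet{SRA08} proposed to test only the extreme points of this set. Their method rests on the conjecture that convergence on two channels of equal capacity implies convergence on their mixtures. They proved the corresponding statement for the local stability of perfect decoding, and reported that extensive experiments agreed with the conjecture. In this paper we show that the conjecture is false, and that testing the extreme points is not sufficient.

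\paragraph{Highlights of the Model}
We study standard ensembles in which all variable nodes have the same degree and the check degrees vary. A check reads a random sample of messages, whose size is its degree minus one. Our ensembles mix checks with very different sample sizes. The largest checks act as a switch. They finish decoding if the average noise falls below a prescribed level, and they carry almost no information if it stays above that level. The smaller checks decide which of these cases occurs.

\paragraph{Main Results}
Theorem \ref{thm1} gives ensembles, with design rate as close as desired to any prescribed value, that converge on the binary erasure channel (BEC) and the binary symmetric channel (BSC) of the same capacity but fail on their mixtures. The failure persists when a fixed fraction of the noise is removed.

The intuition is as follows. On the BEC, every message is either perfect or useless. Among messages with a given mean squared error, these are the best ones for resolving erasures. Mixing in some bit flips replaces them by partly reliable messages, which resolve erasures less well. We tune the ensemble so that the two pure channels leave the same amount of noise, just below the level of the switch. A mixture then leaves more, and the decoder stalls.

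Theorem \ref{thm2} shows that an ensemble can converge on \emph{all} channels of capacity $C$ with at most two noise levels, and fail on a channel of capacity $C$ with three. The former channels are the extreme points used in the proposed design method.

\paragraph{Extensions and Insights}
Theorems \ref{thm1} and \ref{thm2} concern capacities close to one. Theorem \ref{thm3} shows that the conjecture fails at every capacity in $(0,1)$. All our ensembles have very large degrees, so the results are consistent with the experiments on practical codes. They show that convexity cannot be assumed when certifying that an ensemble is universal.

\paragraph{Structure}
Section \ref{sec:base} presents the model and treats the BEC and the BSC. Section \ref{sec:general} treats general channels. Section \ref{sec:discussion} discusses the scope of the results, Section \ref{sec:related} reviews earlier work, and Section \ref{sec:conclusion} concludes. Appendix \ref{app} contains complete proofs.

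\section{Erasures and Bit Flips}\label{sec:base}

\subsection{Model}

All channels are binary-input, memoryless and symmetric. We identify a channel, or a message density, with the law $x$ of its log-likelihood ratio $L$ given the input zero. This law is determined by the law of the \emph{noise}
\[
U=1-\tanh^2(L/2)\in[0,1],\qquad\text{which satisfies}\qquad e^{-|L|}\le U\le 4e^{-|L|}.
\]
The BSC with crossover probability $p$ has constant noise $u=4p(1-p)$, and we denote it by $[u]$. Thus $[0]$ is perfect, $[1]$ is useless, and $\BEC(\varepsilon)=\varepsilon[1]+(1-\varepsilon)[0]$. The \emph{noise levels} of a channel are the points in the support of $U$. A \emph{mixture} is a convex combination of laws; the receiver knows which component each bit passed through.

Let $h(u)$ be the binary entropy of the crossover probability of $[u]$. We use three linear functionals:
\[
H(x)=\E\,h(U),\qquad M(x)=\E\,U,\qquad B(x)=\E\sqrt U .
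\]
The capacity is $1-H$, the mean squared error is $M$, and the Bhattacharyya parameter is $B$. The error probability lies between $M/4$ and $M/2$. The standard series
$h(u)=\sum_{k\ge1}\frac{1-(1-u)^k}{2k(2k-1)\ln2}$
has weights that sum to one, and its first weight is less than $3/4$. This gives the inequality in
\begin{equation}\label{eq:h}
h(u)\ge u\Bigl(1+\frac{1-u}{4}\Bigr),\qquad h(u)\sim\frac{u\ln(1/u)}{4\ln 2}\quad(u\to0).
\end{equation}

\subsection{Decoding Dynamics}

Every variable node has degree $l+1$. A check of degree $d+1$ has \emph{size} $d$, and $\rho_d$ is the fraction of edges attached to checks of size $d$. The design rate is $1-(l+1)\sum_d\rho_d/(d+1)$.

Write $\vn$ for the variable-node operation, which adds independent log-likelihood ratios, and $\cn$ for the check-node operation. Density evolution on the channel $c$ is
\begin{equation}\label{eq:DE}
x_0=c,\qquad x_{k+1}=c\vn\Bigl(\sum_d\rho_d\,x_k^{\cn d}\Bigr)^{\vn l}.
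\end{equation}
The ensemble \emph{converges} on $c$ if $M(x_k)\to0$, and \emph{fails} on $c$ otherwise.

\begin{conj}[\citealp{SRA08}, Conjecture 1]
An ensemble that converges on two channels of equal capacity converges on every mixture of them.
\end{conj}

\subsection{Preliminary Analysis}

We use the following standard properties \citep[Chapter 4]{RU08}.

\begin{fact}\label{fact1}
Let $U$ and $V$ be independent noises with laws $x$ and $y$.
\begin{enumerate}
\item The noise of $x\cn y$ is distributed as $1-(1-U)(1-V)$.
\item $M(x\vn y)=\E\,\psi(U,V)$, where $\psi(u,v)=uv/(u+v-uv)$ and $\psi(0,0)=0$. Hence $M(x)M(y)\le M(x\vn y)\le\min\{M(x),M(y)\}$.
\item $B(x\vn y)=B(x)B(y)$, $\ 1-B(x\cn y)\ge(1-B(x))(1-B(y))$, and $M\le B\le\sqrt M$.
\item Both operations preserve degradation. Hence discarding messages in \eqref{eq:DE} cannot decrease any $M(x_k)$.
\item $M(x)=\E[2/(1+e^L)]$. Hence $\Pr(L<z)\le e^zM(x)$ for $z\ge0$.
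\end{enumerate}
\end{fact}

The next fact measures the loss from partly reliable messages. Let $V$ be the noise of $y$, and put $\Delta(y)=\E[V(1-V)]$. This quantity vanishes exactly when $y$ is an erasure channel.

\begin{fact}\label{fact2}
$M(y)^2+\Delta(y)^2\le M(y\vn y)\le M(y)^2+\Delta(y)$.
\end{fact}

\begin{proof}
We have $\psi(u,v)-uv=uv(1-u)(1-v)/(u+v-uv)$, and the denominator lies between $v$ and $1$.
\end{proof}

Our ensembles depend on a small parameter $P$ and on positive constants $s$, $a$ and $\mu$. Put $\Lambda=\ln(1/P)$. We always have $\Lambda/3\le\ln l\le2\Lambda$, and there are three groups of checks.
\begin{itemize}
\item \emph{Filter checks} receive a fraction $n/l$ of the edges, where $n=O(\Lambda)$. Their sizes are at most $1/P$.
\item \emph{Probe checks} receive a fraction $s/l$ of the edges and have size $d_2=\lfloor a/P\rfloor$.
\item \emph{Switch checks} receive the remaining edges and have size $D=\lfloor(\ln l)/(\mu P)\rfloor$.
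\end{itemize}
On average, a variable node combines $n$ filter messages and $s$ probe messages.

\begin{lem}\label{lem:switch}
Fix $0<\mu_-<\mu<\mu_+$. The following hold as $P\to0$, uniformly in the channel and the densities.
\begin{enumerate}
\item If $M(x_k)\le\mu_-P$ for some $k$, then the ensemble converges.
\item Suppose $M(x)\ge\mu_+P$. Let $Z$ be a sum of at most $l$ independent switch messages computed from $x$, and let $z$ be its law. Then $M(z)=1-o(1)$, and so $Z\to0$ in probability.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:switch}.

\subsection{Mixtures and Decoding Failure}

Our first result refutes the conjecture for the two most basic channels.

\begin{thm}\label{thm1}
Fix $R\in(0,1)$ and $\delta\in(0,1/2)$. There is $\kappa<1$ such that, for every $C<1$ sufficiently close to $1$, some ensemble with design rate within $\delta$ of $R$ has the following properties.
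\begin{enumerate}
\item It converges on the BEC and on the BSC of capacity $C$.
\item For every $\gamma\in[\delta,1-\delta]$, it fails on the mixture $c_\gamma=(1-\gamma)\BEC+\gamma\,\BSC$ of these two channels. It also fails on the better channel $\kappa c_\gamma+(1-\kappa)[0]$.
\end{enumerate}
\end{thm}

\begin{proof}[Sketch of proof]
Take the BSC $[P]$. The BEC of the same capacity has erasure probability $\varepsilon\asymp P\Lambda$. The filter resolves all but a fraction $e^{-n}$ of the erasures, and the probes resolve some of the rest. We choose $n\approx\ln\Lambda$ so that the remaining noise is about $P$.

When bit flips are present, the filter and probe messages together have magnitude well below $\Lambda$. They are too weak to overturn a BSC observation, so these observations contribute about $\gamma P$ to the noise. The probe messages now have $\Delta>0$. By Fact \ref{fact2}, the erasures contribute more than $(1-\gamma)P$. Setting the switch slightly above $P$ separates the pure channels from the mixtures. Appendices \ref{app:construction}--\ref{app:12} give the full proof.
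\end{proof}

\subsection{Comparison with \citet{SRA08}}

\citeauthor{SRA08} give two arguments in favor of the conjecture. The first is that the stability condition for perfect decoding is linear in the channel, and is therefore inherited by mixtures (their Theorem 1). Our ensembles have no variable nodes of degree two, so they satisfy this condition on every channel. They fail before reaching the region where it applies.

The second is that the conjecture holds if the variable-node output density is determined by its information content (their Remark 2). Our examples exploit a second parameter: messages with the same $M$ can have different values of $\Delta$.

\section{General Channels}\label{sec:general}

\subsection{Extreme Points Do Not Certify Universality}

Every channel of capacity $C$ is a mixture of channels of capacity $C$ that have at most two noise levels \citep[Theorem 2]{SRA08}. The proposed design method tests only these \emph{basis channels}. The method could be valid even though the conjecture is false, because an ensemble that converges on two channels need not converge on the whole basis. The next result rules this out.

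\begin{thm}\label{thm2}
Fix $R\in(0,1)$ and $\delta>0$. For every $C<1$ sufficiently close to $1$, some ensemble with design rate within $\delta$ of $R$ converges on every channel of capacity at least $C$ that has at most two noise levels, and fails on a channel of capacity $C$ that has three.
\end{thm}

\begin{proof}[Sketch of proof]
We tune the filter to a small noise level $u_*\gg P$. Per unit of entropy, two levels then leave the most noise: erasures, and bit flips at level $u_*$. Intermediate levels are removed by the filter, and smaller levels cost more entropy per unit of noise. A basis channel must use one of its levels for nearly perfect observations, so it cannot use both harmful levels. A channel with three levels can, and it fails as in Theorem \ref{thm1}. Appendices \ref{app:construction}--\ref{app:12} give the full proof.
\end{proof}

\subsection{Counterexamples at Every Capacity}

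\begin{thm}\label{thm3}
For every $C\in(0,1)$, there are an ensemble of positive design rate and two channels $c_+$ and $c_-$ of capacity $C$, each with four noise levels, such that the ensemble converges on $c_+$ and on $c_-$ but fails on $(c_++c_-)/2$.
\end{thm}

\begin{proof}[Sketch of proof]
A filter with many check sizes decodes all bits except the fraction $P$ that receive no filter message. After the probes act, the remaining noise is $P\,(M(c)-sQ(c)+O(s^2))$ for an explicit nonlinear functional $Q$. We find a segment of channels of capacity $C$ on which this expression is larger at the midpoint than at both ends, and set the switch in between. Appendix \ref{app:3} gives the full proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Scope of the Results}

The constructions are asymptotic, and we have not tried to make the degrees small. The margin $1-\kappa$ in Theorem \ref{thm1} does not depend on $C$, but it is small. The design rates are not close to capacity, and in Theorem \ref{thm3} the rate is only shown to be positive. We do not know whether the conjecture holds for particular small ensembles, such as the $(3,6)$-regular ensemble, or whether Theorem \ref{thm2} extends to every capacity.

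\subsection{Spatial Coupling}

The threshold of a spatially coupled ensemble is governed by a potential function of a trial density and the channel \citep{KYMP14}. For each trial density, this function is affine in the channel. The set of channels on which the potential is everywhere nonnegative is therefore convex. Our theorems show that the convergence region of the uncoupled decoder does not share this property.

\section{Related Literature}\label{sec:related}

\paragraph{Universality of LDPC Ensembles}
\citet{FFR06} observed numerically that the performance of an ensemble depends mainly on the capacity of the channel. The conjecture and the basis decomposition are due to \citet{SRA08,SRA09}. \citet{SS11} design universal ensembles using a sufficient condition on the Bhattacharyya parameter, which is preserved by mixing. \citet{LU21} show that many sequences of ensembles that achieve capacity on the BEC are not universal, and \citet{KRU13} show that spatially coupled ensembles are. We know of no earlier counterexample to the conjecture, for any pair of channels.

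\paragraph{Bounds on Density Evolution}
Tracking $M$ through the decoder goes back to \citet{BM02}, and \citet{WKP07} track $M$ and $B$ jointly. It is well known that erasure messages are the best ones at a variable node; see \citet{SSZ05} for entropy and \citet{RP19} for mean squared error. Fact \ref{fact2} is a quantitative form of this principle. The filter in Theorem \ref{thm3} uses harmonic weights, as in the erasure codes of \citet{LMSS01}. \citet{AHS23} obtain stable interior states in coordination games by mixing small samples with very large ones, whose response is nearly a step function. Lemma \ref{lem:switch} uses large checks in the same way.

\section{Conclusion}\label{sec:conclusion}

The channels of a given capacity on which an LDPC ensemble converges need not form a convex set, whatever that capacity is. One kind of noise can weaken the messages that are needed to correct another. At high capacities this happens for erasures and bit flips, and it can happen even when the ensemble converges on every basis channel. A proof of universality must therefore control mixtures directly, or use a condition that mixing preserves.

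\appendix
\section{Appendix: Formal Proofs}\label{app}

Limits are taken as $P\to0$ with all constants fixed. Error terms are uniform over iterations, and over the channels and densities that satisfy the stated hypotheses.

Let $N_1$ and $N_2$ be the numbers of filter and probe messages among the $l$ inputs of a variable node. Let $N$ be Poisson with mean $s$. Since $n^2/l\to0$, we have $\Pr(N_1=0)=(1+o(1))e^{-n}$. Given $N_1=0$, the variable $N_2$ is binomial with parameters $l$ and $s/(l-n)$. Hence
\begin{equation}\label{eq:poisson}
\sum_{j\ge0}\bigl|e^n\Pr(N_1=0,\,N_2=j)-\Pr(N=j)\bigr|=o(1).
\end{equation}
The output of a variable node is a mixture over its channel component and the types of its checks. The \emph{contribution} of an event is the corresponding part of an expectation.

We write $\tilde x_k$ for density evolution with all switch messages discarded. By Fact \ref{fact1}(4), $M(x_k)\le M(\tilde x_k)$.

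\subsection{Proof of Lemma \ref{lem:switch}}\label{app:switch}

For part 1, a switch message has $1-M\ge(1-\mu_-P)^D\ge l^{-\mu_-/\mu-o(1)}$. At least half of the edges lead to switch checks. Let $y$ be the average check message. By Fact \ref{fact1}(3),
\[
B(x_{k+1})\le M(y)^{l/2}\le\exp\bigl(-l^{1-\mu_-/\mu-o(1)}\bigr)\le\frac1{4D^2},
\]
where the last step uses $D\le l^4$. All checks have size at most $D$, so $B(x_{j+1})\le(D\,B(x_j))^l$ for every $j$. If $B(x_j)\le1/(4D^2)$, this is at most $B(x_j)/4$. Hence $B(x_j)\to0$.

For part 2, each switch message has $1-M\le(1-\mu_+P)^D\le l^{-\mu_+/\mu+o(1)}$. Fact \ref{fact1}(2) gives
\[
\E\tanh^2(Z/2)=1-M(z)\le l^{1-\mu_+/\mu+o(1)}=o(1).\tag*{\qed}
\]

\subsection{The Ensembles for Theorems \ref{thm1} and \ref{thm2}}\label{app:construction}

Fix $R\in(0,1)$ and $\delta\in(0,1/2)$. Put $\theta=1-e^{-\delta/3}$, choose $0<s<\delta\theta^2/(48e^3)$, and set
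\[
a=1,\qquad K=e^{s/e},\qquad g=\frac{\delta\theta^2s^2}{2e^3},\qquad \mu=1+\frac g4 .
\]
Then $s<1/20$, $K\le1+s/2$, $g<1$ and $3s^3<g/8$.

Let $r=\Lambda$ for Theorem \ref{thm1} and $r=\sqrt\Lambda$ for Theorem \ref{thm2}. Define
\[
u_*=e^{-r},\qquad w_*=P/u_*,\qquad c_*=w_*[u_*]+(1-w_*)[0],\qquad\varepsilon=H(c_*).
\]
The channels $c_*$ and $\BEC(\varepsilon)$ have the same capacity. By \eqref{eq:h}, $\varepsilon\sim Pr/(4\ln2)$. Define $n$, $\eta$ and $t$ by
\begin{equation}\label{eq:param}
\varepsilon e^{-n}=KP,\qquad\eta=n^{-1/4},\qquad t=(1-\eta)\,r/n .
\end{equation}
Thus $n=\ln r+O(1)$, $t=o(\Lambda)$, and $t$ grows faster than every power of $n$.

All filter checks have size $d_1=\lfloor e^{-t}/P\rfloor$, and $l=\lfloor(1-R)\Lambda/(\mu P)\rfloor$. Since $n/d_1\to0$, $s/d_2\to0$ and $l/D\to1-R$, the design rate tends to $R$.

\subsection{Convergence with One Significant Noise Level}

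\begin{lem}\label{lem:conv}
For small $P$, the ensemble converges on every channel $c=w[u]+(1-w)c'$ such that $w\,h(u)\le\varepsilon$ and $(1-w)M(c')\le2P/\sqrt\Lambda$.
\end{lem}

\begin{proof}
Put $m_k=M(\tilde x_k)/P$. We show that $\min\{m_1,m_3\}\le1+3s^3+o(1)$. Lemma \ref{lem:switch} with $\mu_-=1+g/8$ then gives convergence.

Bits that pass through $c'$ contribute $o(P)$ to each $M(\tilde x_k)$. We may therefore assume $u>0$, and we write $u=e^{-\omega}$.

\emph{The filter.} We have $wu\le\varepsilon$, so $M(\tilde x_k)\le M(c)\le2\varepsilon$ for all $k$. A filter message therefore has $M\le2\varepsilon d_1\le3e^{n-t}$. Put $t_0=t-4n$. By Fact \ref{fact1}(5), the probability that some filter message at a given variable node is below $t_0$ is at most $3ne^{-3n}$.

Let $j_0=\lfloor(\omega+2n)/t_0\rfloor$. If $N_1>j_0$ and no filter message is below $t_0$, then the sum of the filter messages exceeds $\omega+2n$, and its noise is at most $4e^{-2n}u$. Since $\psi(u,v)\le\min\{u,v\}$, bits at level $u$ with $N_1>j_0$ contribute at most
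\begin{equation}\label{eq:filtered}
wu\,(3ne^{-3n}+4e^{-2n})=\varepsilon\cdot o(e^{-n})=o(P)
\end{equation}
to $M(\tilde x_{k+1})$.

\emph{Case 1: $j_0\ge1$.} Here $\omega\ge t/2\to\infty$. By \eqref{eq:h}, $wu\le\varepsilon u/h(u)=(1+o(1))Pr/\omega$. Thus
\[
m_1\le(1+o(1))\,\frac r\omega\,\Pr(N_1\le j_0)+o(1).
\]
If $\omega\ge(1-2\eta)r$, then $m_1\le1+o(1)$. Otherwise
\[
j_0\le\frac{(1-2\eta)r+2n}{t-4n}\le\Bigl(1-\frac\eta2\Bigr)n .
\]
The Chernoff bound gives $\Pr(N_1\le j_0)\le e^{-\sqrt n/8}$. Since $r/\omega\le2r/t\le3n$, we get $m_1=o(1)$.

\emph{Case 2: $j_0=0$.} Let $y_k=\tilde x_k^{\cn d_2}$ be the probe message, and put $A=1-u$. We have $we^{-n}\le KP/h(u)$. By \eqref{eq:poisson} and \eqref{eq:filtered},
\begin{equation}\label{eq:mk}
m_{k+1}\le\frac K{h(u)}\,\E\,M\bigl([u]\vn y_k^{\vn N}\bigr)+o(1)\le\frac K{1+A/4}+o(1).
\end{equation}
If $A\ge2s$, this gives $m_1\le1+o(1)$. Assume from now on that $A<2s$, so that $h(u)\ge u>0.9$.

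For $j=0$ we have $M([u]\vn y_k^{\vn j})/h(u)=u/h(u)\le1-A/5$. For $j\ge1$ this ratio is at most $M(y_k^{\vn j})/u\le M(y_k^{\vn j})+2A$. Moreover $2A\Pr(N\ge1)\le2As\le e^{-s}A/5$. Hence
\[
m_{k+1}\le K\,\E\,M(y_k^{\vn N})+o(1).
\]
Let $q_k=1-M(y_k)$. Compare $M(y_k^{\vn j})$ with $(1-q_k)^j$. The two are equal for $j\le1$, and their difference is at most $\Delta(y_k)$ for $j=2$ by Fact \ref{fact2}. Since $\Pr(N\ge3)\le s^3/6$,
\begin{equation}\label{eq:mk2}
m_{k+1}\le K\Bigl(e^{-sq_k}+\frac{s^2}2\Delta(y_k)+\frac{s^3}6\Bigr)+o(1).
\end{equation}

Let $k\ge1$. By \eqref{eq:mk}, $m_k\le K+o(1)$, so $q_k=e^{-m_k}+o(1)$. If $U$ is the noise of $\tilde x_k$, then
\[
\Delta(y_k)=\bigl(\E(1-U)\bigr)^{d_2}-\bigl(\E(1-U)^2\bigr)^{d_2}\le d_2\,\E[U(1-U)].
\]
We bound the last expectation by splitting the bits into three classes.
\begin{itemize}
\item Bits at level $u$ with $N_1=N_2=0$ have $U(1-U)\le A$.
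\item Bits at level $u$ with $N_1=0$ and $N_2\ge1$ have total probability at most $we^{-n}(s+o(1))$, and $U(1-U)\le1/4$.
\item All other bits contribute $o(P)$, by \eqref{eq:filtered} and the hypothesis on $c'$.
\end{itemize}
Therefore $\Delta(y_k)\le(K/0.9)(2s+s/4)+o(1)\le3s+o(1)$.

Substituting in \eqref{eq:mk2} gives, for $k\ge1$,
\[
m_{k+1}\le\exp\bigl(s(e^{-1}-e^{-m_k})\bigr)+2s^3+o(1)\le1+\frac s2(m_k-1)^++2s^3+o(1).
\]
Starting from $m_1\le1+s/2+o(1)$, two steps give $m_3\le1+3s^3+o(1)$.
\end{proof}

\subsection{Failure on Mixtures}

\begin{lem}\label{lem:fail}
For small $P$, all $\gamma\in[\delta,1-\delta]$ and all $\kappa\in[1-g/4,1]$, the ensemble fails on
\[
c=\kappa(1-\gamma)\BEC(\varepsilon)+\kappa\gamma\,c_*+(1-\kappa)[0].
\]
\end{lem}

\begin{proof}
Put $v=e^{-t-n}$ and $G(x)=\E[U\,\mathbf 1\{U\le v\}]$. We show that every iterate $x$ satisfies
\begin{equation}\label{eq:inv}
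M(x)\ge(1+g/2)P\qquad\text{and}\qquad G(x)\ge\delta P/2 .
\end{equation}
This holds for $x_0=c$, because $\varepsilon/P\to\infty$ and $u_*\le v$. Suppose that it holds for $x$, and let $x'$ be the next iterate. Lemma \ref{lem:switch}(2) applies to $x$ with $\mu_+=1+g/2$.

\emph{Step 1: the incoming messages are bounded.} For $U\le v$ we have $1-(1-U)^{1/v}\ge U/(2v)$. A filter or probe check has size at least $d_1$, so the noise $V$ of its message satisfies
\[
\E(1-V)^{1/v}\le\Bigl(1-\frac{G(x)}{2v}\Bigr)^{d_1}\le\exp(-\delta e^n/5).
\]
Since $(1-v)^{1/v}\ge1/4$, it follows that $\Pr(V\le v)\le4\exp(-\delta e^n/5)$. A message with $V>v$ has magnitude at most $t+n+2$.

With probability $1-o(1)$, therefore, all filter and probe messages at a node have magnitude at most $t+n+2$. Also with probability $1-o(1)$, we have $N_1+N_2\le n+n^{2/3}$, and the switch messages have a sum of magnitude at most $1$. On these events the sum $Y$ of all $l$ incoming messages satisfies
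\[
|Y|\le T:=(n+n^{2/3})(t+n+2)+1 .
\]
By \eqref{eq:param}, $T=(1+n^{-1/3})(1-\eta)r+O(n^2)$. Hence, for small $P$,
\[
r-T\ge\eta r/2\ge t+n+2 .
\]

\emph{Step 2: bits at level $u_*$ keep their noise.} The channel message of such a bit has magnitude at least $r$. If $|Y|\le T$, its outgoing message has magnitude at least $t+n+2$, and so has noise at most $v$.

Given $|Y|\le T$ and the value of $|Y|$, the incoming sum is a BSC message with noise $V_Y\ge e^{-T}$. The conditional mean of the outgoing noise is then
\[
\psi(u_*,V_Y)\ge\frac{u_*}{1+u_*/V_Y}\ge\frac{u_*}{1+e^{T-r}}=(1-o(1))u_* .
\]
These bits have mass $\kappa\gamma w_*$, and $w_*u_*=P$. They thus contribute at least $(\kappa\gamma-o(1))P$ to both $G(x')$ and $M(x')$. Since $\kappa\gamma\ge3\delta/4$, the second inequality in \eqref{eq:inv} holds for $x'$.

\emph{Step 3: erased bits keep more noise than on the BEC.} Let $y=x^{\cn d_2}$ and $q=1-M(y)=(1-M(x))^{d_2}$. By \eqref{eq:inv}, $q\le1/e$ for small $P$. Let $U$ be the noise of $x$. Then $\Delta(x)\ge(1-v)G(x)$, and
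\[
\E(1-U)^2=1-M(x)-\Delta(x)\le(1-M(x))(1-\Delta(x)).
\]
Consequently
\[
\Delta(y)=q-\bigl(\E(1-U)^2\bigr)^{d_2}\ge q\bigl(1-e^{-d_2\Delta(x)}\bigr)\ge\theta q .
\]
By Facts \ref{fact1}(2) and \ref{fact2},
\[
\E\,M(y^{\vn N})\ge\varphi(q):=e^{-sq}+\tfrac12e^{-s}s^2\theta^2q^2 .
\]
On $[0,1]$ we have $\varphi'\le-se^{-s}+s^2e^{-s}<0$. Hence
\[
K\varphi(q)\ge K\varphi(1/e)\ge1+\frac{s^2\theta^2}{2e^3}=1+\frac g\delta .
\]
Now use \eqref{eq:poisson}, Fact \ref{fact1}(2) and Lemma \ref{lem:switch}(2). Erased bits with $N_1=0$ contribute to $M(x')$ at least
\[
\kappa(1-\gamma)\,\varepsilon e^{-n}\bigl(\varphi(q)-o(1)\bigr)\ge\bigl(\kappa(1-\gamma)(1+g/\delta)-o(1)\bigr)P .
\]

Adding the contribution from Step 2, and using $1-\gamma\ge\delta$, gives
\[
M(x')/P\ge\kappa(1+g)-o(1)\ge(1-g/4)(1+g)-o(1)>1+g/2 .
\]
This proves \eqref{eq:inv} for $x'$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{app:12}

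For either choice of $r$, the entropy $\varepsilon$ is continuous in $P$, is at least $P$, and tends to zero with $P$. Every $C$ close enough to $1$ therefore equals $1-\varepsilon$ for some small $P$.

For Theorem \ref{thm1}, take $r=\Lambda$, so that $c_*=[P]$ is the BSC of capacity $C$. Lemma \ref{lem:conv} applies to $c_*$ and to $\BEC(\varepsilon)$, with $c'=[0]$. Lemma \ref{lem:fail}, with $\kappa=1$ and with $\kappa=1-g/4$, gives the second assertion.

For Theorem \ref{thm2}, we may assume $\delta<1/2$. Take $r=\sqrt\Lambda$. Let $c=w[u]+(1-w)[u']$ with $u'\le u$ and $H(c)\le\varepsilon$. Then $wh(u)\le\varepsilon$ and $h(u')\le\varepsilon$. By \eqref{eq:h}, the latter inequality gives
\[
u'\le(1+o(1))\,\frac{4\varepsilon\ln2}{\ln(1/\varepsilon)}=(1+o(1))\,\frac P{\sqrt\Lambda}.
\]
So Lemma \ref{lem:conv} applies to $c$. By Lemma \ref{lem:fail}, the ensemble fails on $(\BEC(\varepsilon)+c_*)/2$. This channel has capacity $C$ and noise levels $0$, $u_*$ and $1$. \qed

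\subsection{Proof of Theorem \ref{thm3}}\label{app:3}

For $j\ge1$, define the linear functionals
\[
M_j(x)=\E[1-(1-U)^j],\qquad W_j(x)=\E[U^2(1-U)^{j-1}].
\]
Then $M=M_1\le M_j\le jM$ and $\sum_jW_j=M$. Expanding $\psi$ as a geometric series gives
\begin{equation}\label{eq:series}
M(c\vn y)=M(c)-\sum_{j\ge1}W_j(c)\,\bigl(1-M_j(y)\bigr).
\end{equation}
Put
\[
Q(c)=\sum_{j\ge1}W_j(c)\,e^{-aM_j(c)}\in[0,1],\qquad\Psi(c)=M(c)-sQ(c).
\]
We choose first $a$, then $s$, and finally let $P\to0$.

\paragraph{Step 1: the channels.}
Choose three levels in $(0,1)$ so that $h$ takes values on both sides of $1-C$. Since $h$ is not a polynomial, we can add a fourth level so that the functions $1$, $u$, $u^2$ and $h(u)$ are linearly independent on the four levels. Let $\bar c$ be a channel of capacity $C$ with positive weight on each of them.

By linear independence, there are signed measures $\nu$ and $\nu'$ on these levels, both with zero mass and zero entropy, such that
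\[
M(\nu)=0,\qquad M_2(\nu)=1,\qquad M(\nu')=1 .
\]
The second derivative of $\tau\mapsto Q(\bar c+\tau\nu)$ at zero is
\[
\sum_{j\ge1}e^{-aM_j(\bar c)}\bigl(a^2W_j(\bar c)M_j(\nu)^2-2aW_j(\nu)M_j(\nu)\bigr).
\]
The term $j=1$ vanishes. As $a\to\infty$, the term $j=2$ is asymptotic to $a^2W_2(\bar c)e^{-aM_2(\bar c)}$, and the remaining terms sum to $O(a^2e^{-aM_3(\bar c)})$. Since $M_3(\bar c)>M_2(\bar c)$, we can fix $a$ so that the second derivative is positive.

Fix $\tau>0$ so small that $\bar c\pm\tau\nu$ have positive weights and
\[
\Gamma:=\tfrac12(Q_++Q_-)-Q(\bar c)>0,\qquad\text{where }Q_\pm=Q(\bar c\pm\tau\nu).
\]
Define
\[
c_\pm=\bar c\pm\bigl(\tau\nu+\tfrac s2(Q_+-Q_-)\,\nu'\bigr).
\]
For small $s$, these are channels of capacity $C$ with four levels, and their average is $\bar c$. Since $Q(c_\pm)=Q_\pm+O(s)$, we have $\Psi(c_\pm)=\Psi(\bar c)-s\Gamma+O(s^2)$. Set
\[
\mu_-=\Psi(\bar c)-\tfrac34s\Gamma,\qquad\mu=\Psi(\bar c)-\tfrac12s\Gamma,\qquad\mu_+=\Psi(\bar c)-(2a+3)s^2 .
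\]
Fix $s>0$ so small that $2s\le M(\bar c)$ and
\begin{equation}\label{eq:order}
0<\Psi(c_\pm)+(a+1)s^2<\mu_-<\mu<\mu_+ .
\end{equation}

\paragraph{Step 2: the ensemble.}
Choose $b\in(0,1]$ with $B(c_\pm)\le e^{-b}$, and put $\xi=b/4$. For a large integer $J$, let a fraction $\sigma_d/l$ of the edges go to filter checks of size $d$, where
\[
\sigma_1=1+\xi-b,\qquad\sigma_d=(1+\xi)/d\quad(2\le d\le J).
\]
Set $n=\sum_d\sigma_d$, $P=e^{-n}$ and $l=\lfloor P^{-1/2}\rfloor$. Then $P\asymp J^{-1-\xi}$, so $JP\to0$. The probe and switch checks number $o(1)$ per variable node, and
\[
\sum_d\frac{\sigma_d}{d+1}\le1+\xi-\frac b2=1-\frac b4 .
\]
The design rate is therefore at least $b/4-o(1)$.

\paragraph{Step 3: convergence on $c=c_\pm$.}
By Fact \ref{fact1}(3), $B(\tilde x_{k+1})\le f(B(\tilde x_k))$, where
\[
f(\beta)=\exp\Bigl(-b-\sum_d\sigma_d(1-\beta)^d\Bigr).
\]
Let $S(\beta)=\sum_{d>J}(1-\beta)^d/d\le1/(J\beta)$. The series for $\ln(1/\beta)$ gives $f(\beta)\le\beta^{1+\xi}e^{2S(\beta)}$. Treating $\beta\ge J^{-1/2}$ and $\beta<J^{-1/2}$ separately, we get $f(\beta)\le e^{-b\xi/2}\beta$ on $[1/J,e^{-b}]$ for large $J$.

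For $\beta\le1/J$ we have $\sum_d\sigma_d(1-\beta)^d\ge n-2$, and so $f(\beta)\le e^2P<1/J$. It follows that $B(\tilde x_k)\le e^2P$ for all large $k$.

For such $k$, let $\beta_d\le e^2Pd$ be the Bhattacharyya parameter of a filter message of size $d$. Then $\sum_d\sigma_d\beta_d=O(JP)=o(1)$. Since $M\le B$, bits with $N_1\ge1$ contribute to $M(\tilde x_{k+1})$ at most
\[
\Bigl(1-\frac nl+\frac1l\sum_d\sigma_d\beta_d\Bigr)^l-\Bigl(1-\frac nl\Bigr)^l=o(P).
\]
Together with \eqref{eq:poisson}, this gives $M_j(\tilde x_{k+1})\le(M_j(c)+s+o(1))P$ for each fixed $j$. The probe message $y=\tilde x_{k+1}^{\cn d_2}$ therefore satisfies
\[
1-M_j(y)=\bigl(1-M_j(\tilde x_{k+1})\bigr)^{d_2}\ge e^{-aM_j(c)}-as-o(1).
\]
By \eqref{eq:series} and dominated convergence, $M(c\vn y)\le M(c)-Q(c)+as+o(1)$. Keeping at most one probe message at each node, we obtain
\[
M(\tilde x_{k+2})/P\le e^{-s}M(c)+(1-e^{-s})M(c\vn y)+o(1)\le\Psi(c)+(a+1)s^2+o(1).
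\]
By \eqref{eq:order} and Lemma \ref{lem:switch}(1), the ensemble converges on $c_+$ and on $c_-$.

\paragraph{Step 4: failure on $c=\bar c$.}
Fix $j_1$ with $\sum_{j>j_1}W_j(c)\le s$. We show that every iterate $x$ satisfies
\begin{equation}\label{eq:inv3}
M(x)\ge\mu_+P\qquad\text{and}\qquad M_j(x)\ge(M_j(c)-2s)P\quad(1\le j\le j_1).
\end{equation}
This holds for $x_0=c$ when $P$ is small. Suppose that it holds for $x$, and let $x'$ be the next iterate. By Lemma \ref{lem:switch}(2), the sum of the switch messages tends to zero in probability. Bits with $N_1=N_2=0$ therefore contribute $(e^{-s}M_j(c)+o(1))P$ to $M_j(x')$. This gives the second part of \eqref{eq:inv3} for $x'$.

For $j\le j_1$, the probe message $y=x^{\cn d_2}$ satisfies $1-M_j(y)\le e^{-aM_j(c)}+2as+o(1)$. By \eqref{eq:series} and the choice of $j_1$,
\[
M(c\vn y)\ge M(c)-Q(c)-(2a+1)s-o(1).
\]
Count only the bits with $N_1=0$ and $N_2\le1$. Using \eqref{eq:poisson}, Fact \ref{fact1}(2), Lemma \ref{lem:switch}(2) and $e^{-s}(1+s)\ge1-s^2$, we get
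\[
M(x')/P\ge e^{-s}\bigl(M(c)+s\,M(c\vn y)\bigr)-o(1)\ge\Psi(c)-(2a+2)s^2-o(1)>\mu_+ .
\]
Thus \eqref{eq:inv3} holds for every iterate, and the ensemble fails on $\bar c=(c_++c_-)/2$. \qed

\end{document}
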